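\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\frkp}{\mathfrak{p}}
\newcommand{\frkP}{\mathfrak{P}}
\newcommand{\Ap}{A_{\frkp}}
\newcommand{\Fp}{F_{\frkp}}
\newcommand{\Ep}{E_{\frkp}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}
\newcommand{\GalK}{\Gamma_K}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\taulin}{\tau_{\mathrm{lin}}}
\newcommand{\Tp}{\mathrm{T}_{\frkp}}
\newcommand{\Vp}{\mathrm{V}_{\frkp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

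\begin{document}
\title{A Short Proof of the Semisimplicity Conjecture\\ for $A$-Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Tamagawa and Stalder that a
semisimple $A$-motive over a finitely generated field has semisimple rational
Tate modules. Their ring of periods is replaced by a single estimate, which
expresses that extracting $q$-th roots lowers degrees.

The estimate shows that every subrepresentation of the Tate module of any
$A$-motive comes from a submotive of a power of that motive. From this we also
recover Stalder's two results on algebraic monodromy groups, without appeal to
the Tate conjecture.
\end{abstract}
\tableofcontents

\section{Introduction}

This article contains a short proof of the following theorem
\cite[Theorem 1.1]{Sta10}, known as the \emph{semisimplicity conjecture for
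$A$-motives}.

\begin{thm}\label{thm:main}
Let $X$ be a semisimple $A$-motive of characteristic $\iota$ over a finitely
generated extension $K$ of a finite field. For every maximal ideal
$\frkp\neq\ker\iota$ of $A$, the representation of $\Gal(\Ksep/K)$ on the
rational Tate module $\Vp(X)$ is semisimple.
\end{thm}

We derive it from a description of subrepresentations in which no
semisimplicity is assumed.

\begin{thm}\label{thm:sub}
Let $K$ and $\frkp$ be as above, let $M$ be an effective $A$-motive over $K$,
and let $U\subset\Vp(M)$ be a subrepresentation. There exist scalars
$\lambda_1,\dots,\lambda_\ell\in\Ap$ and an effective $A$-motive
$Y\subset M^{\ell}$ such that
\[
U=\{\lambda_1v_1+\dots+\lambda_\ell v_\ell\ :\ (v_1,\dots,v_\ell)\in\Vp(Y)\}.
\]
\end{thm}

The theory of $A$-motives goes back to Anderson \cite{And86}, and Theorem
\ref{thm:main} is its counterpart of the semisimplicity theorems of Zarhin and
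Faltings \cite{Fal83} for abelian varieties. Taguchi \cite{Tag91,Tag93} treated
Drinfeld modules over fields of transcendence degree at most one. Over such
fields the theorem also follows from the isogeny conjecture, which Pink
\cite{Pin12} established using Harder--Narasimhan filtrations. The companion
statement on homomorphisms, the Tate conjecture, is due to Taguchi \cite{Tag95}
and Tamagawa \cite{Tam94}.

The only earlier proof of Theorem \ref{thm:main} in full generality that we know
of is the one outlined by Tamagawa \cite{Tam95} and carried out by Stalder
\cite{Sta10}. It builds a ring of periods from the valuations of $\Ksep$ above
the divisors of a proper model of $K$, determines the Galois invariants of this
ring, and combines the resulting Fontaine-style functor with a theory of scalar
extension for Frobenius modules. Theorem \ref{thm:sub} takes the place of their
result that subrepresentations of ``quasigeometric'' representations are
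quasigeometric.

We need none of these constructions. The field $K$ has a finite basis $(b_i)$
over its subfield $K^q$ of $q$-th powers. After multiplication by a fixed
element $f$, every $w\in M$ can be expanded as $fw=\sum b_i\tau(w_i)$. If $w$
has large degree with respect to a set of generators of $K$, then the $w_i$ have
smaller degree. Moreover, a $\tau$-stable submodule of $M/\frkp^nM$ which
contains $w$ also contains the $w_i$. Counting dimensions, one finds that all
such submodules are spanned by elements of bounded degree, uniformly in $n$.
Theorem \ref{thm:sub} follows by compactness. Beyond textbook algebra, the only
input to Theorems \ref{thm:main} and \ref{thm:sub} is Lang's theorem on
Frobenius-linear maps.

Several of the ideas are borrowed. The maps $w\mapsto w_i$ are Cartier
operators. Their contracting property underlies Christol's theorem \cite{Chr79}
and Anderson's trace formula \cite{And00}, from which we take the word
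``nucleus''; Blickle \cite{Bli13} uses it to bound the degrees of generators of
test modules. What appears to be new is its application to subrepresentations of
Tate modules. Passing to a limit by compactness and concluding with an
idempotent generator of a right ideal follows the pattern of Tate \cite{Tat66}
and Faltings \cite{Fal83}. Trading $\frkp$-adic scalars for a subobject of a
power resembles the ``diagonal trick'' of Xie and Yang \cite{XY26} for abelian
varieties.

The article is organised as follows. Section \ref{sec:motives} recalls the
definitions, and Section \ref{sec:simple} treats simple objects. The contents of
both are standard, but we supply proofs. In Section \ref{sec:sub} we prove
Theorems \ref{thm:sub} and \ref{thm:main}, granting the existence of a nucleus
(Claim \ref{claim:nucleus}). The nucleus is constructed in Section
\ref{sec:nucleus}, which is the only place where the finite generation of $K$
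enters. Section \ref{sec:monodromy}, which is not needed for the two theorems,
draws the consequences for algebraic monodromy groups.

\section{$A$-Motives and Their Tate Modules}\label{sec:motives}

Our conventions are those of \cite{Sta10}. Let $F$ be a global field of
characteristic $p$ with constant field $\Fq$, and let $A\subset F$ be the ring
of functions regular outside a finite non-empty set of places. Let $K/\Fq$ be a
field extension, with absolute Galois group $\GalK:=\Gal(\Ksep/K)$, and let
$\iota\colon A\to K$ be a homomorphism of $\Fq$-algebras. The ring
$A_K:=A\otimes_{\Fq}K$ is a Dedekind domain, and $\frkP_0$ denotes the kernel of
the map $A_K\to K$, $a\otimes c\mapsto\iota(a)c$. We write $\sigma$ for the
$q$-th power map of $K$ or $\Ksep$, and also for the maps it induces, such as
$a\otimes c\mapsto a\otimes c^q$.

\begin{dfn}
\begin{enumerate}
\item[(a)] An \emph{effective $A$-motive} is a finitely generated projective
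$A_K$-module $M$ with a $\sigma$-linear endomorphism $\tau$ whose linearisation
$\taulin\colon A_K\otimes_{\sigma,A_K}M\to M$ has cokernel killed by a power of
$\frkP_0$. Homomorphisms are the $A_K$-linear maps commuting with $\tau$.
\item[(b)] An \emph{$A$-motive} is a pair $(M,L)$ of effective $A$-motives with
$L$ of rank one, to be thought of as $M\otimes L^{-1}$. A homomorphism
$(M',L')\to(M,L)$ is a homomorphism $M'\otimes L\to M\otimes L'$. We identify
$M$ with $(M,A_K)$.
\item[(c)] The category of \emph{$A$-isomotives} is obtained by applying
$F\otimes_A(-)$ to the modules of homomorphisms. An $A$-motive is \emph{simple}
or \emph{semisimple} if it is so in this category.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:saturated}
Let $M$ be an effective $A$-motive and $Y\subset M$ a $\tau$-stable
$A_K$-submodule with $M/Y$ torsion-free. Then $Y$ is an effective $A$-motive.
\end{lem}
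\begin{proof}
Both $Y$ and $M/Y$ are finitely generated and projective. The map $\taulin$ of
$M/Y$ has torsion cokernel, so it is injective by comparison of ranks. By the
snake lemma, the cokernel of $\taulin$ for $Y$ embeds in that for $M$.
\end{proof}

From now on we fix a maximal ideal $\frkp\neq\ker\iota$ of $A$, with
completions $\Ap$ and $\Fp$.

\begin{lem}\label{lem:f}
For every effective $A$-motive $M$ there is an $f\in A_K$ which is a unit modulo
every $\frkp^nA_K$ and satisfies $fM\subset A_K\cdot\tau(M)$. In particular,
$M/\frkp^nM$ is spanned over $K$ by the image of $\tau$.
\end{lem}
\begin{proof}
Choose $a\in\frkp$ with $\iota(a)\neq0$. The element
$a\otimes1-1\otimes\iota(a)$ lies in $\frkP_0$, and modulo $\frkp^n$ it is the
sum of a nilpotent element and a unit. Let $f$ be a sufficiently high power of
it. The last assertion follows because $\tau$ is $A$-linear.
\end{proof}

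The ring $\Lambda:=\varprojlim_n(A/\frkp^n)\otimes_{\Fq}\Ksep$ is the product of
the completions of the Dedekind domain $A\otimes_{\Fq}\Ksep$ at the finitely many
primes above $\frkp$. Hence $\Lambda$ is torsion-free over $A_K$ and faithfully
flat over $\Ap$, and $\frkp\Lambda$ lies in its Jacobson radical. For an
effective $A$-motive $M$, the module $\hM:=\Lambda\otimes_{A_K}M$ contains $M$
and carries commuting actions of $\GalK$ and of $\tau:=\sigma\otimes\tau$.

\begin{dfn}
The \emph{Tate modules} of $M$ are $\Tp(M):=\hM^{\tau}$ and
$\Vp(M):=\Fp\otimes_{\Ap}\Tp(M)$. For an $A$-motive $X=(M,L)$ we set
$\Vp(X):=\Vp(M)\otimes\Vp(L)^\vee$.
\end{dfn}

We use \emph{Lang's theorem} in the following form (\cite{Lan56},
\cite[Proposition 4.1.1]{Kat73}): if a finite-dimensional $\Ksep$-vector space
$H$ is spanned by the image of a $\sigma$-linear endomorphism $\tau$, then
$\Ksep\otimes_{\Fq}H^\tau\to H$ is bijective.

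\begin{prop}\label{prop:lang}
For every effective $A$-motive $M$, the $\Ap$-module $\Tp(M)$ is free of finite
rank, and the natural map $\Lambda\otimes_{\Ap}\Tp(M)\to\hM$ is bijective.
\end{prop}
\begin{proof}
Put $H_n:=\hM/\frkp^n\hM=\Ksep\otimes_KM/\frkp^nM$ and $T_n:=H_n^\tau$. By Lemma
\ref{lem:f} and Lang's theorem, $\Ksep\otimes_{\Fq}T_n=H_n$. Thus $T_n$ is
finite, and $T_{n+1}/\frkp^nT_{n+1}\to T_n$ is bijective, as one sees after
tensoring with $\Ksep$. So $\Tp(M)=\varprojlim T_n$ is a finitely generated
$\Ap$-module whose reduction modulo $\frkp^n$ is $T_n$. It is free because $\hM$
is torsion-free. The map in question is a map of $\frkp$-adically complete
modules which is bijective modulo every $\frkp^n$.
\end{proof}

In particular, $\Tp$ preserves ranks and tensor products, so that $\Vp$ is an
$F$-linear tensor functor on $A$-isomotives.

\section{Simple $A$-Isomotives}\label{sec:simple}

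In this section $M$ is a simple effective $A$-motive, and
$E:=F\otimes_A\End(M)$. An injective homomorphism $Y\to M$ of effective
$A$-motives is a monomorphism of $A$-isomotives. By simplicity, it is an
isomorphism of $A$-isomotives unless $Y=0$.

\begin{lem}\label{lem:power}
Every effective $A$-motive $Y\subset M^\ell$ is isomorphic as an $A$-isomotive
to $M^k$ for some $k\ge0$.
\end{lem}
\begin{proof}
Choose an injective homomorphism $Y\to M^k$ with $k$ minimal. The preimage $Y_i$
of the $i$-th summand is an effective $A$-motive by Lemma \ref{lem:saturated}.
It is non-zero, since otherwise that summand could be omitted. So each
$Y_i\to M$ is an isomorphism of $A$-isomotives. The monomorphism $Y\to M^k$
therefore has a right inverse, and is an isomorphism.
\end{proof}

\begin{lem}\label{lem:end}
The algebra $\Ep:=\Fp\otimes_FE$ is semisimple.
\end{lem}
\begin{proof}
The kernel of a non-zero endomorphism of $M$ is an effective $A$-motive by Lemma
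\ref{lem:saturated}. Its inclusion in $M$ is not invertible, so the kernel is
zero and the endomorphism is invertible in $E$. Thus $E$ is a division algebra.

To see that $\dim_FE$ is finite, choose $t\in A$ such that $A$ is finite over
$\Fq[t]$. Then $E$ acts faithfully on the finite-dimensional $K(t)$-vector space
$H:=K(t)\otimes_{K[t]}M$. This action commutes with $\tau$, whose image spans
$H$. Suppose that some $\Fq(t)$-linearly independent elements $u_i\in E$ become
dependent in $\End_{K(t)}(H)$, and take a shortest relation $\sum c_iu_i=0$,
with $c_1=1$. Applying $\tau$ gives $\sum\sigma(c_i)u_i\circ\tau=0$, hence
$\sum\sigma(c_i)u_i=0$. By minimality $\sigma(c_i)=c_i$. Writing $c_i$ in lowest
terms with monic denominator, we find $c_i\in\Fq(t)$, a contradiction.

The extension $\Fp/F$ is separable by MacLane's criterion. Indeed, if
$\pi\in F$ is a uniformiser at $\frkp$, then $F^{1/p}=F(\pi^{1/p})$, and
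$\Fp\otimes_FF^{1/p}$ is a field since $\pi$ is not a $p$-th power in $\Fp$. So
if $Z$ is the centre of $E$, then $\Fp\otimes_FZ$ is a finite product of fields
$Z_j$, and $\Ep=\prod_jZ_j\otimes_ZE$ is a product of central simple algebras.
\end{proof}

\section{From Subrepresentations to Submotives}\label{sec:sub}

For the rest of the article, $K$ is \emph{finitely generated} over $\Fq$. We
deduce both theorems from the following claim, which is proved in Section
\ref{sec:nucleus}.

\begin{claim}\label{claim:nucleus}
Every effective $A$-motive $M$ has a finitely generated $A$-submodule $W$ with
the following property: for all $n\ge1$, every $\tau$-stable $A_K$-submodule of
$M/\frkp^nM$ is spanned over $K$ by classes of elements of $W$.
\end{claim}

We call such a $W$ a \emph{nucleus} of $M$. The point is that it does not depend
on $n$ and is finitely generated over $A$, rather than over $A_K$.

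\begin{proof}[Proof of Theorem \ref{thm:sub}]
Put $U_0:=U\cap\Tp(M)$, a direct summand of the $\Ap$-module $\Tp(M)$, and
$N:=\Lambda\cdot U_0\subset\hM$. The submodule $N$ is stable under $\tau$ and
$\GalK$. By Proposition \ref{prop:lang}, both $N$ and $\hM/N$ are free
$\Lambda$-modules of finite rank. Let $W$ be a nucleus of $M$. Then
$\hW:=\Ap\cdot W\subset\hM$ is a finitely generated $\Ap$-module, hence compact.
Consider its descending chain of closed submodules
\[
C_n:=\hW\cap(N+\frkp^n\hM),\qquad\text{with}\quad\bigcap_{n\ge1}C_n=\hW\cap N.
\]

\emph{Step 1: For every $n$, the image of $C_n$ in $\hM/\frkp\hM$ spans
$N/\frkp N$ over $\Ksep$.} The subspace $N/\frkp^nN$ of
$\Ksep\otimes_KM/\frkp^nM$ is $\GalK$-stable. By Galois descent, it is spanned
by its intersection with $M/\frkp^nM$, which is a $\tau$-stable $A_K$-submodule.
So $N/\frkp^nN$ is spanned by classes of elements of $W$. These elements lie in
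$C_n$, and it remains to reduce modulo $\frkp$.

\emph{Step 2: Finitely many elements of $\hW\cap N$ generate $N$ over
$\Lambda$.} The images of the $C_n$ in $N/\frkp N$ form a descending chain of
finite sets, so they are eventually equal to one set $\overline{C}$. By Step 1,
this set spans $N/\frkp N$. For each $c\in\overline{C}$, the preimages of $c$ in
the $C_n$ form a descending chain of non-empty closed subsets of $\hW$. They have
a common point $z_c\in\hW\cap N$. The $z_c$ generate $N$ by Nakayama's lemma.

\emph{Step 3: Construction of $Y$.} Write each $z_c$ as an $\Ap$-linear
combination of elements of $M$, and let $\lambda_1,\dots,\lambda_\ell\in\Ap$ be
all the coefficients that occur. The $\Lambda$-linear map
\[
\lambda\colon\hM^\ell\to\hM,\qquad
(v_1,\dots,v_\ell)\mapsto\lambda_1v_1+\dots+\lambda_\ell v_\ell
\]
commutes with $\tau$, and $\lambda(M^\ell)$ contains every $z_c$. Set
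\[
Y:=\{y\in M^\ell:\lambda(y)\in N\}.
\]
This is a $\tau$-stable $A_K$-submodule, and $M^\ell/Y$ embeds in the
torsion-free $A_K$-module $\hM/N$. So $Y$ is an effective $A$-motive by Lemma
\ref{lem:saturated}. As $\lambda(Y)$ lies in $N$ and contains the $z_c$, we have
$\lambda(\widehat{Y})=N$. By Proposition \ref{prop:lang} for $Y$, the submodules
$\lambda(\Tp(Y))$ and $U_0$ of $\Tp(M)$ therefore have the same $\Lambda$-span
in $\hM=\Lambda\otimes_{\Ap}\Tp(M)$. They are equal by faithful flatness, and so
$\lambda(\Vp(Y))=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Vp$ is additive, we may assume that $X=(M,L)$ is simple. Tensoring with
the invertible object $L$ is an autoequivalence of the category of
$A$-isomotives, and it twists Tate modules by a character. So we may also assume
that $X=M$ is effective. The algebra $\Ep$ of Section \ref{sec:simple} acts on
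$V:=\Vp(M)$ and commutes with $\GalK$.

Let $U\subset V$ be a subrepresentation, and take $Y$ and the $\lambda_i$ from
Theorem \ref{thm:sub}. By Lemma \ref{lem:power}, the inclusion $Y\subset M^\ell$
may be identified with a homomorphism $M^k\to M^\ell$ of $A$-isomotives, that is,
with a matrix $(u_{ij})$ over $E$. Hence
\[
U=u_1V+\dots+u_kV,\qquad\text{where}\quad
u_j:=\sum_i\lambda_i\otimes u_{ij}\in\Ep.
\]
By Lemma \ref{lem:end}, the right ideal $\sum_ju_j\Ep$ is generated by an
idempotent $e$. Then $U=eV$, and $(1-e)V$ is a $\GalK$-stable complement of $U$.
\end{proof}

\section{Constructing a Nucleus}\label{sec:nucleus}

It remains to prove Claim \ref{claim:nucleus}. We need two properties of
expansions in a basis of $K$ over $K^q$: they lower degrees, and they respect
$\tau$-stable subspaces.

\begin{lem}\label{lem:contract}
Let $x_1,\dots,x_k$ generate the field $K$ over $\Fq$, and let $R_d\subset K$ be
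the $\Fq$-span of the monomials in the $x_j$ of total degree at most $d$. There
exist a basis $b_1,\dots,b_s$ of $K$ over $K^q$ and an integer $d_0\ge0$ such
that
\[
R_{d+1}\subset\sum_ib_i\,\sigma(R_{d-1})\qquad\text{for all }d>d_0.
\]
\end{lem}
\begin{proof}
The finitely many monomials $x^\alpha$ with all exponents less than $q$ span $K$
over $K^q$. Choose any basis $(b_i)$, and write these monomials as
$x^\alpha=\sum_ib_iy_{i\alpha}^q$ with $y_{i\alpha}\in K$. Replacing every $b_i$
by $b_i/g^q$ replaces $y_{i\alpha}$ by $gy_{i\alpha}$. Taking for $g$ a common
denominator, we may assume that all $y_{i\alpha}$ lie in $R_h$ for some $h$.

A monomial of degree at most $d+1$ has the form
\[
x^\alpha(x^\beta)^q=\sum_ib_i\,(y_{i\alpha}x^\beta)^q,
\]
with $x^\alpha$ as above and $x^\beta$ of degree at most $(d+1)/q$. For
$d>d_0:=2h+2$ we have $h+(d+1)/q\le d-1$, so $y_{i\alpha}x^\beta\in R_{d-1}$.
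The lemma follows because $\sigma$ is $\Fq$-linear.
\end{proof}

\begin{lem}\label{lem:stable}
Let $H$ be a finite-dimensional $K$-vector space spanned by the image of a
$\sigma$-linear endomorphism $\tau$, and let $P\subset H$ be a $\tau$-stable
subspace. Let $(b_i)$ be a basis of $K$ over $K^q$. If $w_i\in H$ satisfy
$\sum_ib_i\tau(w_i)\in P$, then every $w_i$ lies in $P$.
\end{lem}
\begin{proof}
Passing to $H/P$, we may assume that $P=0$. Let $(e_j)$ be a basis of $H$. The
$\tau(e_j)$ span $H$, so they form a basis as well. If $w_i=\sum_jc_{ij}e_j$,
the hypothesis says that $\sum_ib_ic_{ij}^q=0$ for all $j$. Hence all $c_{ij}$
vanish.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:nucleus}]
Let $m_1,\dots,m_r$ generate $M$ over $A_K$. With $f$ as in Lemma \ref{lem:f},
write
\[
fm_j=\sum_lg_{jl}\,\tau(m_l),\qquad g_{jl}\in A_K.
\]
Choose a finite set of generators of $K$ so large that, in the notation of Lemma
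\ref{lem:contract}, all $g_{jl}$ lie in $A\otimes_{\Fq}R_1$. Take $(b_i)$ and
$d_0$ from that lemma, and set
\[
W_d:=\sum_j(A\otimes_{\Fq}R_d)\,m_j .
\]
This is an ascending chain of finitely generated $A$-submodules of $M$. Since
$\tau$ is $\sigma$-linear, for $d>d_0$ we have
\begin{equation}\label{eqn:contract}
fW_d\ \subset\ \sum_l(A\otimes_{\Fq}R_{d+1})\,\tau(m_l)
\ \subset\ \sum_ib_i\,\tau(W_{d-1}).
\end{equation}

We show that $W:=W_{d_0}$ is a nucleus. Let $P$ be a $\tau$-stable
$A_K$-submodule of $H:=M/\frkp^nM$. Denote by $\overline{W}_d$ the image of
$W_d$ in $H$, and by $P_d$ the $K$-span of $P\cap\overline{W}_d$. Clearing
denominators, we see that every element of $M$ lies in some $W_d$ after
multiplication by an element of $K^\times$. As $\dim_KP$ is finite, $P_d=P$ for
large $d$.

Let $d>d_0$ and $w\in P\cap\overline{W}_d$. By (\ref{eqn:contract}) we can write
$fw=\sum_ib_i\tau(w_i)$ with $w_i\in\overline{W}_{d-1}$. Since $fw\in P$, Lemmas
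\ref{lem:f} and \ref{lem:stable} show that all $w_i$ lie in $P$, hence in
$P_{d-1}$. Thus $fP_d$ is contained in the $K$-span of $\tau(P_{d-1})$. As $f$
acts injectively on $H$, we obtain
\[
\dim_KP_d=\dim_KfP_d\le\dim_KP_{d-1}.
\]
So $P_d=P_{d-1}$ for all $d>d_0$, and therefore $P=P_{d_0}$.
\end{proof}

The proofs of Theorems \ref{thm:main} and \ref{thm:sub} are now complete.

\section{Algebraic Monodromy Groups}\label{sec:monodromy}

We finish by recovering \cite[Theorem 1.2]{Sta10}. Its statement presupposes
that $A$-isomotives form a Tannakian category with fibre functor $\Vp$
\cite[Sections 2 and 7]{Sta10}, a fact we have not used so far. The
\emph{algebraic monodromy group} $G$ of an $A$-motive $X$ is the group of tensor
automorphisms of $\Vp$ on the Tannakian subcategory generated by $X$. It is a
closed subgroup scheme of $\GL(V)$, where $V:=\Vp(X)$, and $G(\Fp)$ contains the
image $\Gamma$ of $\GalK$.

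Twisting by $L$ extends Theorem \ref{thm:sub} to every $A$-motive $X'=(M,L)$,
with the subobject $(Y,L)$ of $(X')^\ell$ in place of $Y$.

\begin{cor}
\begin{enumerate}
\item[(a)] The group $G$ is the Zariski closure of $\Gamma$.
\item[(b)] If $X$ is semisimple and $E:=F\otimes_A\End(X)$ is a separable
$F$-algebra, then the identity component of $G$ is reductive.
\end{enumerate}
\end{cor}
\begin{proof}
(a): Let $X'$ be a direct sum of tensor powers of $X$. The group $G$ preserves
$\Vp(Y)$ for every subobject $Y$ of $(X')^\ell$, and it commutes with the maps
$(v_i)\mapsto\sum\lambda_iv_i$. By Theorem \ref{thm:sub}, it preserves every
$\Gamma$-stable subspace of $\Vp(X')$.

Let $\GL(V)$ act by right translation on the polynomial functions of degree at
most $d$ on $\End(V)$. This representation is a quotient of some such
$\Vp(X')$. The functions vanishing on $\Gamma$ form a $\Gamma$-stable subspace
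$I_d$, which is therefore $G$-stable. For $\phi\in I_d$ and any point $g$ of $G$
with values in an $\Fp$-algebra, we get $\phi(g)=(g\phi)(1)=0$. So every
polynomial vanishing on $\Gamma$ vanishes on $G$.

(b): Let $C$ be the commutant of $E$ in $\End_{\Fp}(V)$, and put $r:=\dim V$.
Subobjects of powers of $X$ are direct summands. By Theorem \ref{thm:sub} for
$X^r$, every subrepresentation of $V^r$ is thus a sum of images of $r\times r$
matrices over $\Fp\otimes_FE$, and so is stable under $C$. Apply this to the
subrepresentation generated by $(v_1,\dots,v_r)$, where the $v_i$ form a basis
of $V$. It follows that $C$ is the $\Fp$-span of $\Gamma$.

Let $\Omega$ be an algebraic closure of $\Fp$. The algebra $\Omega\otimes_FE$ is
semisimple by hypothesis, hence so is its commutant $\Omega\otimes_{\Fp}C$. Thus
$\Omega\otimes_{\Fp}V$ is a semisimple representation of $\Gamma$. By (a), the
group $G_\Omega$ is smooth and has the same invariant subspaces as $\Gamma$. Its
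unipotent radical acts trivially on this faithful semisimple representation, and
is therefore trivial.
\end{proof}

\end{document}
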